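\documentclass[a4paper,11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Approximation Ratio of the $k$-Opt~Heuristic for the Euclidean Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-Opt heuristic shortens a traveling salesman tour by exchanging up to $k$ edges at a time.
Brodowsky, Hougardy, and Zhong showed that for constant $k\ge 2$ its approximation ratio on $n$ points in the plane is
$\Theta(\log n/\log\log n)$, under every $p$-norm with $1\le p<\infty$.
We give a short and self-contained proof of this theorem.
Our upper bound makes no use of planarity, and so it holds for every norm in every fixed dimension.
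Our lower bound uses one family of instances for all $p$-norms with $1\le p\le\infty$.
\end{abstract}

\section{Introduction}

The \emph{Euclidean Traveling Salesman Problem} (TSP) asks for a shortest tour through $n$ given points in the plane.
The problem is NP-hard~\cite{Pap1977}, and a common way to attack it is local search.
A tour is \emph{$k$-optimal} if no shorter tour can be obtained from it by exchanging at most $k$ edges.
The \emph{$k$-Opt heuristic} applies improving exchanges of this kind to an arbitrary initial tour until the tour is $k$-optimal.
Its \emph{approximation ratio} is therefore the supremum, over all instances with $n$ points, of the length of a longest
$k$-optimal tour divided by the length of an optimal tour.

For $k=2$, Chandra, Karloff, and Tovey~\cite{CKT1999} placed this ratio between $\Omega(\log n/\log\log n)$ and $O(\log n)$.
Brodowsky and Hougardy~\cite{BH2021} showed that the lower bound is tight.
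Brodowsky, Hougardy, and Zhong~\cite{BHZ2023} obtained the ratio $\Theta(\log n/\log\log n)$ for all constant $k\ge2$ and all
$p$-norms on $\R^2$ with $1\le p<\infty$. We give a simpler proof of their theorem.
It covers higher dimensions at no extra cost:

\begin{theorem}\label{thm:main}
Let $k\ge 2$ and $d\ge 2$ be constants and let $1\le p\le\infty$. On $n$ points in $\R^d$ under the $p$-norm, the $k$-Opt heuristic
has approximation ratio $\Theta(\log n/\log\log n)$.
\end{theorem}

Every $k$-optimal tour is 2-optimal, and the plane is a coordinate subspace of $\R^d$.
Hence it suffices to prove the following two statements.

\begin{theorem}\label{thm:upper}
Under any norm on $\R^d$, a 2-optimal tour through $n$ points is at most $O(\log n/\log\log n)$ times as long as an optimal tour.
The implied constant depends only on $d$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $k\ge2$ be constant and let $1\le p\le\infty$. For all sufficiently large $n$ there are $n$ points in $\R^2$ that, under the $p$-norm,
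have a $k$-optimal tour which is $\Omega(\log n/\log\log n)$ times as long as an optimal tour.
\end{theorem}

The idea for Theorem~\ref{thm:upper} is that 2-optimal tours are short when the points lie close to a line, and that the points of a
curve lie close to a line at most places and scales. To use this we sort the edges into about $\log n/\log K$ classes, such that
lengths within a class differ by a factor of at most $K$. At the nearly straight places each class costs $O(1)$ times the optimum,
no matter how large $K$ is. The other places cost $K^{O(1)}$ times the optimum for all classes together.
We then take $K$ to be a small power of $\log n$.

\subparagraph*{Related Results.}
The upper bound in~\cite{BH2021,BHZ2023} starts from the fact that a 2-optimal tour does not cross itself.
The tour is subdivided where it crosses an optimal tour, its edges are divided into five sets, and four of these are bounded through
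inequalities on weighted arborescences in planar dual graphs. The 1-norm needs an additional argument.
None of these steps occurs in our proof, though we pay for this with a much larger constant.
An example in~\cite{BHZ2023} shows that the planar method does not carry over to $\R^3$.
For $d\ge3$ the best earlier upper bound that we know of is $O(\log n)$~\cite{CKT1999}.

Several of our ingredients have known origins. Counting edges of similar length by a packing argument (Lemma~\ref{lem:any}) goes back
to~\cite{CKT1999}; see also~\cite{HZZ2020}. Lemma~\ref{lem:flat} is a robust version of the observation in~\cite{BHZ2023} that
2-optimal tours on a line are optimal. Lemma~\ref{lem:few} is a weak form of one half of the analyst's traveling salesman theorem
of Jones~\cite{Jon1990} and Okikiolu~\cite{Oki1992}; David and Semmes~\cite{DS1993} call estimates of this type weak geometric lemmas.
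We do not invoke these results, because the weak form has a short direct proof. Its method, to count scales on each slice and then
average over the slices, appears in other settings in the work of Cheeger, Kleiner, and Naor~\cite{CKN2011} and of
Orponen~\cite{Orp2021}. We are not aware of an earlier application of such estimates to the $k$-Opt heuristic.

The instances for Theorem~\ref{thm:lower} are a variant of the layered instances of~\cite{CKT1999,BHZ2023}, and the estimate of a
closed walk by its width and height comes from~\cite{BHZ2023}. We make two changes. Wide margins keep improving moves away from
the turns of the tour, which removes the case distinction of~\cite{BHZ2023}. A comparison of norms then reduces every $p$ to $p=2$.

\subparagraph*{Organization of the paper.}
In Section~\ref{sec:tours} we distribute the edges of a 2-optimal tour among balls, which we call windows, and bound the cost of a
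single window. Section~\ref{sec:slicing} shows that few windows are expensive, and Section~\ref{sec:upper} adds up the costs to
prove Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower} is proved for $p=2$ in Section~\ref{sec:lower} and for all other $p$ in
Section~\ref{sec:norms}.

\section{Normed Spaces and 2-Optimal Tours}
\label{sec:tours}

Fix a norm $\|\cdot\|$ on $\R^d$ and a set $V\subset\R^d$ of $n\ge3$ points. An edge between $x$ and $y$ has length
$c(x,y):=\|x-y\|$, and $c(F)$ denotes the total length of a tour or an edge set $F$. We regard a tour both as a cycle on $V$ and as a
closed polygonal curve, which may intersect itself. Any two distinct edges $(x,y)$ and $(v,w)$ of an oriented 2-optimal tour satisfy
\begin{equation}\label{eq:2opt}
c(x,v)+c(y,w)~\ge~c(x,y)+c(v,w).
\end{equation}
Indeed, equality holds if the edges are adjacent, and otherwise replacing them by $\{x,v\}$ and $\{y,w\}$ gives another tour.

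We write $B(a,r)$ for the closed ball with center $a$ and radius $r$. A set is \emph{$r$-separated} if any two of its points have
distance at least $r$. An \emph{$r$-net} of a finite set $X$ is a maximal $r$-separated subset of $X$.
By maximality, each point of $X$ has distance less than $r$ from some point of the net.
The norm of a linear functional $f$ on $\R^d$ is $\|f\|:=\max\{f(x):\|x\|\le1\}$. We need two textbook facts.

\begin{itemize}
\item[(A)] In a $D$-dimensional normed space, an $r$-separated subset of a ball of radius $R$ has at most $(1+2R/r)^D$ points.
(Compare volumes: the open balls of radius $r/2$ around the points are disjoint and lie in a ball of radius $R+r/2$.)
\item[(B)] For every linear subspace $Y\subseteq\R^d$ and every vector $v$ there is a linear functional $f$ with $\|f\|\le1$ that
vanishes on $Y$ and satisfies $f(v)=\operatorname{dist}(v,Y)$.
(This is the Hahn--Banach theorem. For the Euclidean norm, take the inner product with the unit normal from $Y$ towards $v$.)
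\end{itemize}

\subsection{Distributing the Edges among Windows}

Until the end of Section~\ref{sec:upper}, let $S$ be an oriented 2-optimal tour and $T$ an optimal tour for $V$.
We scale the instance so that $c(T)=1$. Let $K\ge48$ be a real parameter, and put
\[ r_i:=K^{-i}\quad(i\in\mathbb{Z}),\qquad L:=\lceil\log n/\log K\rceil. \]
For $0\le i<L$ choose an $r_i$-net $N_i$ of $V$. Then
\begin{equation}\label{eq:net}
|N_i|\cdot r_i~\le~1,
\end{equation}
since either $|N_i|=1$, or $N_i$ cuts $T$ into $|N_i|$ paths of length at least $r_i$.
The \emph{windows of level $i$} are the balls $Q=B(a,2r_i)$ with $a\in N_i$. For such a window we put $r(Q):=r_i$.

No edge of $S$ is longer than $r_0=1$. If an edge $e$ of $S$ satisfies $r_{i+1}<c(e)\le r_i$ with $0\le i<L$, we assign it to one window
of level $i$ whose center is within distance $r_i$ of the tail of $e$. This window contains both endpoints of $e$.
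Let $S_Q$ be the set of edges assigned to $Q$. Each unassigned edge has length at most $r_L\le1/n$, and so
\begin{equation}\label{eq:sum}
c(S)~\le~1+\sum_Q c(S_Q).
\end{equation}

\subsection{The Cost of a Single Window}

We begin with a crude bound.

\begin{lemma}\label{lem:any}
Every window $Q$ satisfies $c(S_Q)\le K^{3d}\cdot r(Q)$.
\end{lemma}

\begin{proof}
Let $Q=B(a,2r_i)$. View each edge $(x,y)\in S_Q$ as a point of $\R^{2d}$ with the norm $\|x\|+\|y\|$.
These points lie within distance $4r_i$ of $(a,a)$, and by~\eqref{eq:2opt} they are $2r_{i+1}$-separated.
By (A) there are at most $(1+4K)^{2d}\le K^{3d}$ of them. Each edge in $S_Q$ has length at most $r_i$.
\end{proof}

Call a window $Q$ of level $i$ \emph{flat} if there is a line that passes within distance $4r_{i+2}$ of every point of $V\cap Q$.
For flat windows the dependence on $K$ disappears.

\begin{lemma}\label{lem:flat}
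Every flat window $Q$ satisfies $c(S_Q)\le16\cdot r(Q)$.
\end{lemma}

\begin{proof}
Let $i$ be the level of $Q$ and $\delta:=4r_{i+2}$. The edges in $S_Q$ are longer than $r_{i+1}\ge12\delta$.
Move each $x\in V\cap Q$ by at most $\delta$ to a point $\bar x$ on the line, and identify the line isometrically with $\R$.
No distance changes by more than $2\delta$.

Call an edge $e=(x,y)\in S_Q$ a forward edge if $\bar x<\bar y$, and associate with it the open interval
$(\bar x+2\delta,\,\bar y-2\delta)$. This interval has length at least $c(e)-6\delta\ge c(e)/2$.
If the intervals of two forward edges $(x,y)$ and $(v,w)$ intersect, then
\[ |\bar x-\bar y|+|\bar v-\bar w|-|\bar x-\bar v|-|\bar y-\bar w|
   ~=~2\bigl(\min\{\bar y,\bar w\}-\max\{\bar x,\bar v\}\bigr)~>~8\delta. \]
Moving the points back gives $c(x,y)+c(v,w)-c(x,v)-c(y,w)>0$, contrary to~\eqref{eq:2opt}.
So the intervals are disjoint. The points $\bar x$ span a range of at most $4r_i+2\delta$, and hence the intervals have total length at
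most $4r_i$. Thus the forward edges have total length at most $8r_i$. By symmetry the same holds for the other edges in $S_Q$.
\end{proof}

\section{The Slicing Lemmas}
\label{sec:slicing}

It remains to show that few windows are non-flat. This concerns only the curve $T$, and we prove it by double counting.
Cut $T$ with a random hyperplane (a line, if $d=2$). Near a non-flat window the hyperplane has a fair chance of meeting $T$ in two
points that are well apart. On the other hand, a hyperplane that meets $T$ in $m$ points can do this for only $O(m)$ windows,
and the average of $m$ is controlled by the length of $T$.

To make this precise, we say that a set $X\subseteq\R^d$ \emph{splits} the window $B(a,2r_i)$ if $X\cap B(a,3r_i)$ contains two points
at distance at least $2r_{i+2}$.

\begin{lemma}\label{lem:split}
A finite set $X$ splits at most $3\cdot9^d\cdot|X|$ windows, counted over all levels.
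\end{lemma}

\begin{proof}
By adding points greedily, choose sets $X_{-1}\subseteq X_0\subseteq X_1\subseteq\cdots$ such that $X_j$ is an $r_j$-net of $X$.
Suppose that two points of $X$ split the window $B(a,2r_i)$. Their nearest points in $X_{i+2}$ are distinct and lie in $B(a,4r_i)$.
As $8r_i<r_{i-1}$, one of these two points is not in $X_{i-1}$. We charge the window to that point.

A point $z\in X$ belongs to $X_{i+2}\setminus X_{i-1}$ for at most three values of $i$.
For each of them, (A) shows that $B(z,4r_i)$ contains at most $9^d$ centers $a\in N_i$.
So $z$ is charged at most $3\cdot9^d$ times.
\end{proof}

For a linear functional $u$ and a number $t$ we define the \emph{slice} $T_{u,t}:=\{z\in T: u(z)=t\}$.
Here $z$ ranges over the whole curve $T$, including the interior points of its edges.

\begin{lemma}\label{lem:slice}
For every non-flat window $Q$ there is a linear functional $u_Q$ with $\|u_Q\|\le K^5-1$ and the following property.
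If $\|u-u_Q\|\le1$, then $T_{u,t}$ splits $Q$ for all $t$ in some interval of length $r(Q)/K^2$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray,dashed] (-1.5,0) -- (6,0);
\foreach \x in {0.7,0.85,1.0} \draw[blue!70!white] (\x-0.75,-0.6) -- (\x+3.75,3);
\draw[red,line width=1.2] (0,0) .. controls (0.3,0.6) and (0.8,-0.5) .. (1.2,0);
\draw[red,line width=1.2] (3.6,2.4) .. controls (4.1,2.7) and (4.2,1.8) .. (4.72,1.97);
\fill (0,0) circle (0.6mm) node[above left] {$a$};
\fill (1.2,0) circle (0.6mm) node[below right] {$a'$};
\fill (3.6,2.4) circle (0.6mm) node[above left] {$b$};
\fill (4.72,1.97) circle (0.6mm) node[right] {$b'$};
\end{tikzpicture}
\caption{Sketch for Lemma~\ref{lem:slice}. As $b$ is far from the dashed line, many hyperplanes (blue) meet both arcs of $T$ (red).}
\label{fig:slice}
\end{figure}

\begin{proof}
Let $Q=B(a,2r)$ and $\rho:=r/K^2$. Since $Q$ is not flat, $T$ has diameter greater than $4\rho$.
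So from any $z\in V$ we can follow $T$ until we first reach a point $z'$ with $\|z'-z\|=\rho$.
Let $A_z\subseteq B(z,\rho)$ be the arc traversed.
Again because $Q$ is not flat, some $b\in V\cap Q$ has distance $\eta>4\rho$ from the line through $a$ and $a'$
(see Figure~\ref{fig:slice}). The arcs $A_a$ and $A_b$ lie in $B(a,3r)$ and are more than $2\rho$ apart.
Thus every slice that meets both of them splits $Q$.

We take a hyperplane through $b$ and the midpoint $m:=(a+a')/2$, and then tilt it so that it is not parallel to $b'-b$.
By (B) there are linear functionals $f,g,h$ of norm at most $1$ with
\[ f(a'-a)=\rho,\qquad g(a'-a)=0,\quad g(b-m)=\eta,\qquad h(b'-b)=\rho. \]
Define
\[ u_0:=20K^2\Bigl(f-\frac{f(b-m)}{\eta}\,g\Bigr)\qquad\text{and}\qquad u_Q:=u_0\pm2h, \]
where the sign is chosen so that $|u_Q(b'-b)|\ge2\rho$.
The points $a$, $a'$, and $m$ are within distance $3r$ of $b$. In particular
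$\|u_Q\|\le20K^2(1+\frac34K^2)+2\le K^5-1$.
From $u_0(b-m)=0$ and $u_0(a'-a)=20r$ we get $u_0(b-a)=u_0(a'-b)=10r$.

Now let $\|u-u_Q\|\le1$. Then $\|u-u_0\|\le3$, and therefore
\[ u(b-a)\ge r,\qquad u(a'-b)\ge r,\qquad |u(b'-b)|\ge\rho. \]
As the arcs are connected, $u(A_a)$ contains $[u(b)-r,\,u(b)+r]$, and $u(A_b)$ contains an interval of length $\rho$ with
endpoint $u(b)$. For every $t$ in the latter interval the slice $T_{u,t}$ meets both arcs.
\end{proof}

Combining the two lemmas gives the estimate we are after.

\begin{lemma}\label{lem:few}
The set $\mathcal N$ of all non-flat windows satisfies $\sum_{Q\in\mathcal N}r(Q)\le K^{6d+7}$.
\end{lemma}

\begin{proof}
Fix a linear functional $u$ with $\|u\|\le K^5$. Let $\nu(t)$ be the number of edges $(x,y)$ of $T$ for which $t$ lies strictly between
$u(x)$ and $u(y)$. Then $|T_{u,t}|\le\nu(t)$ for all $t$ outside the finite set $u(V)$, and
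\[ \int_\R\nu(t)\,dt~=~\sum_{(x,y)\in E(T)}|u(x)-u(y)|~\le~\|u\|\cdot c(T)~\le~K^5. \]
By Lemma~\ref{lem:split}, each $t\notin u(V)$ lies in at most $3\cdot9^d\,\nu(t)$ of the intervals that Lemma~\ref{lem:slice}
provides for this $u$. Integrating over $t$ yields
\[ \sum_{Q\in\mathcal N:\ \|u-u_Q\|\le1}\frac{r(Q)}{K^2}~\le~3\cdot9^d\cdot K^5. \]
Now choose $u$ uniformly at random from the $d$-dimensional ball $\{u:\|u\|\le K^5\}$.
This ball contains the ball of radius $1$ around $u_Q$, so each $Q\in\mathcal N$ appears in the sum with probability $K^{-5d}$.
Taking expectations we obtain $\sum_{Q\in\mathcal N}r(Q)\le3\cdot9^d\cdot K^{5d+7}\le K^{6d+7}$.
\end{proof}

\section{Proof of the Upper Bound}
\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:flat} and~\eqref{eq:net}, the flat windows of any one level contribute at most $16$ to the sum in~\eqref{eq:sum}.
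By Lemmas~\ref{lem:any} and~\ref{lem:few}, all non-flat windows together contribute at most $K^{3d}\cdot K^{6d+7}$. Hence
\[ c(S)~\le~1+16\left\lceil\frac{\log n}{\log K}\right\rceil+K^{9d+7}. \]
For $K:=\max\{48,(\log n)^{1/(9d+8)}\}$ the right-hand side is $O(\log n/\log\log n)$.
\end{proof}

\section{Proof of the Lower Bound}
\label{sec:lower}

In this section all lengths are Euclidean. Let $q\ge8k^2$ be an even integer and put
\[ s_i:=q^{3i},\quad y_i:=s_i/q\quad(1\le i\le q),\qquad M:=q\cdot s_q,\qquad W:=q\cdot M. \]
\emph{Row $i$} is the segment $[-M,W+M]\times\{y_i\}$. For $1\le i<q$ we join rows $i$ and $i+1$ by a vertical segment, at their
right ends if $i$ is odd and at their left ends if $i$ is even. We also join the left ends of rows $1$ and $q$ by the path through
$(-M-1,y_1)$ and $(-M-1,y_q)$. The result is a simple polygon $P$, shown in Figure~\ref{fig:rows}.

Call $[0,W]\times\R$ the \emph{strip}. The instance $V_q$ consists of all integer points of $P$ outside the strip and of the points
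$(js_i,y_i)$ for $1\le i\le q$ and $j=0,1,\dots,W/s_i$. Let $S$ be the tour that follows $P$.
Its edges on row $i$ inside the strip have length $s_i$, and all its other edges have length~$1$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!8] (0,0) rectangle (8,3.3);
\node[below] at (0,0) {$0$};
\node[below] at (8,0) {$W$};
\node[below] at (-1.1,0) {$-M$};
\node[below] at (9.2,0) {$W+M$};
\foreach \y in {0.3,0.8,1.6,3} \draw (0,\y) -- (8,\y);
\draw[blue!70!white,line width=1.8] (8,0.3) -- (9.1,0.3) -- (9.1,0.8) -- (8,0.8);
\draw[blue!70!white,line width=1.8] (0,0.8) -- (-1.1,0.8) -- (-1.1,1.6) -- (0,1.6);
\draw[blue!70!white,line width=1.8] (8,1.6) -- (9.1,1.6) -- (9.1,3) -- (8,3);
\draw[blue!70!white,line width=1.8] (0,3) -- (-1.4,3) -- (-1.4,0.3) -- (0,0.3);
\foreach \j in {0,...,16} \fill (0.5*\j,0.3) circle (0.55mm);
\foreach \j in {0,...,8} \fill (\j,0.8) circle (0.55mm);
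\foreach \j in {0,...,4} \fill (2*\j,1.6) circle (0.55mm);
\foreach \j in {0,...,2} \fill (4*\j,3) circle (0.55mm);
\foreach \j/\y in {1/0.3,2/0.8,3/1.6,4/3} \node[right] at (9.2,\y) {$y_{\j}$};
\end{tikzpicture}
\caption{The tour $S$, drawn with four rows and not to scale. The strip is shaded. The blue parts consist of edges of length $1$.}
\label{fig:rows}
\end{figure}

\begin{lemma}\label{lem:lengths}
We have $c(S)\ge qW$ and $|V_q|\le q^{4q}$. There is a connected union $G$ of axis-parallel segments of total length at most $6W$
that contains $V_q$ and all edges of $S$ of length~$1$.
\end{lemma}

\begin{proof}
The part of $P$ inside the strip has length $qW$. The part outside has length $2qM+2(y_q-y_1)+2\le3W$.
Hence $c(S)\ge qW$ and $|V_q|\le c(S)\le(q+3)W\le q^{4q}$.

Let $G$ consist of the edges of length $1$, the segment $[0,W]\times\{0\}$, and the vertical segments that join each point
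$(js_i,y_i)$ to $(js_i,0)$. This set is connected, since every maximal path of edges of length $1$ ends at such a point $(js_i,y_i)$.
The vertical segments for row $i$ have total length $(W/s_i+1)\,s_i/q\le2W/q$. So $G$ has length at most $3W+W+2W$.
\end{proof}

\begin{lemma}\label{lem:kopt}
The tour $S$ is $k$-optimal.
\end{lemma}

\begin{proof}
Suppose that exchanging at most $k$ edges gives a shorter tour, and consider the graph formed by the removed and the added edges.
Each vertex meets equally many edges of both kinds. So each connected component can be traversed as a closed walk and has equally
many edges of both kinds. In some component $C$ the removed edges are longer in total than the added ones.
If $R$ is the set of removed edges in $C$, then $|R|\le k$ and $c(C)<2c(R)$.

All added edges have length at least $1$, because $V_q\subset\mathbb{Z}^2$. A longest edge of $R$ therefore has length greater than $1$.
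It lies in the strip, say on row $i$, and has length $s:=s_i$. We get $c(R)\le ks\le M$ and so $c(C)<2M$.
Thus all vertices of $C$ are at distance less than $M$ from the strip, and every edge of $R$ lies on a row.

Let $w$ be the total length of the edges of $R$ on row $i$, and let $h$ be the difference between the largest and the smallest
$y$-coordinate in $C$. The steps $(\Delta x,\Delta y)$ of the closed walk $C$ satisfy $\sum|\Delta x|\ge2w$ and $\sum|\Delta y|\ge2h$.
The triangle inequality for the vectors $(|\Delta x|,|\Delta y|)$ gives
\[ 2\sqrt{w^2+h^2}~\le~c(C)~<~2c(R). \]
In particular $c(R)>w$. So $R$ has an edge on another row, which implies $h\ge y_i/2=s/(2q)$.
By the choice of $i$, each edge of $R$ on another row has length at most $s/q^3$. Altogether
\[ \frac{s^2}{4q^2}~\le~h^2~<~\bigl(c(R)-w\bigr)\bigl(c(R)+w\bigr)~\le~\frac{ks}{q^3}\cdot2ks. \]
This contradicts $q\ge8k^2$.
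\end{proof}

To obtain exactly $n$ points we subdivide an edge. For $k=2$ the next lemma is in~\cite{BHZ2023}.

\begin{lemma}\label{lem:subdivide}
A $k$-optimal tour remains $k$-optimal if a new point $z$ is inserted on one of its edges $\{a,b\}$.
\end{lemma}

\begin{proof}
Suppose that a shorter tour $U$ misses at most $k$ edges of the subdivided tour.
Skipping $z$ in $U$ does not increase its length and keeps all edges not incident to $z$.
It also creates the edge $\{a,b\}$, unless $U$ misses $\{a,z\}$ or $\{z,b\}$.
So the resulting tour is shorter than the original one and misses at most $k$ of its edges, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $p=2$]
Let $q$ be the largest even integer with $q^{4q}\le n$. Then $q=\Theta(\log n/\log\log n)$, and $q\ge8k^2$ if $n$ is large.
Insert $n-|V_q|$ new points on an edge of $S$ of length $1$. By Lemmas~\ref{lem:kopt} and~\ref{lem:subdivide} the tour is still
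$k$-optimal, and by Lemma~\ref{lem:lengths} its length is at least $qW$. All $n$ points lie in $G$.
Traversing $G$ twice and taking shortcuts gives a tour of length at most $12W$. The ratio is therefore at least $q/12$.
\end{proof}

\section{Extension of the Lower Bound to All \texorpdfstring{$p$}{p}-Norms}
\label{sec:norms}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for arbitrary $p$]
Consider any norm on $\R^2$ that satisfies
\begin{equation}\label{eq:dominate}
\|(x,y)\|~\ge~\sqrt{x^2+y^2},\qquad\text{with equality if } xy=0.
\end{equation}
If we replace the Euclidean norm by this norm in the instance above, then no tour becomes shorter, while $S$ and $G$ keep their
lengths because they are axis-parallel. So $S$ remains $k$-optimal and the ratio remains at least $q/12$.

For $1\le p\le2$ the $p$-norm satisfies~\eqref{eq:dominate}. For $2<p\le\infty$ consider the linear bijection
$\varphi(x,y):=2^{-1/p}\,(x+y,\,x-y)$, where $1/\infty:=0$. The power mean inequality gives
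\[ \|\varphi(x,y)\|_p~\ge~\sqrt{\frac{(x+y)^2+(x-y)^2}{2}}~=~\sqrt{x^2+y^2}, \]
with equality if $xy=0$. Hence the norm $\|\varphi(\cdot)\|_p$ satisfies~\eqref{eq:dominate}, and the image of our instance under
$\varphi$ has ratio at least $q/12$ under the $p$-norm.
\end{proof}

Together with Theorem~\ref{thm:upper} this proves Theorem~\ref{thm:main}.

\end{document}
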